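\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\ii}{{\bm i}}
\newcommand{\DD}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\newcommand{\ee}{\mathsf e}
\newcommand{\sg}{\mathsf g}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}
\begin{document}

\title[Compactness for the gauged Witten equation]{Compactness for the gauged Witten equation: general superpotentials and degenerating curves}
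\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tian and Xu proved compactness for the perturbed gauged Witten equation with a Lagrange multiplier superpotential, an abelian gauge group and a fixed smooth curve. We remove these three restrictions. We allow any compact gauge group, quasi-homogeneous superpotentials with arbitrarily singular critical locus, any phase, and curves which degenerate to a nodal curve. The perturbed potentials need not be Morse. The limit contains a finite chain of flow lines at each node. We also bound the energy by the degree for a simple class of perturbations, and show that on a linear target generic linear perturbations satisfy our hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the compactness problem for the gauged Witten equation
\begin{align}\label{e11}
\bar\partial_A u+\nabla W(u)=0,\qquad *F_A+\mu(u)=0,
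\end{align}
which comes from Witten's gauged linear $\sigma$-model \cite{Witten}. Here $A$ is a connection over a punctured Riemann surface, $u$ is a section of an associated bundle with noncompact K\"ahler fibre $X$, and $W$ is a holomorphic function on $X$.

Two special cases have a longer history. For $W=0$ one obtains the symplectic vortex equation \cite{CGMS}. Mundet and Tian \cite{MT} compactified its moduli space over degenerating curves, for circle actions on compact targets, and discovered that gradient lines of the moment map appear at the nodes (see also \cite{Song}). For a finite gauge group and an isolated singularity $W$ one obtains the Witten equation, whose analysis is due to Fan, Jarvis and Ruan \cite{FJR1}. There $W$ is perturbed near the broad punctures in order to obtain a Fredholm problem.

Tian and Xu \cite[Theorem 6.5]{TX} proved compactness for the perturbed version of \eqref{e11} when $W=pQ(x)$, the group is $S^1\times S^1$, and the curve is smooth and fixed. Their virtual cycles \cite{TX2} rest on this theorem. In the introduction of \cite{TX} they point out two problems which it leaves open: general superpotentials and degenerating complex structures. Later they treated degenerating curves and more general targets in a different setting \cite{TX3, TX4}. In that setting the model is in a geometric phase, the area form is cylindrical and there is no perturbation, so that solutions are holomorphic and lie in $\Crit W$. Wang \cite{Wang} studied the unperturbed equation on flat domains under a stability condition on $W$. An algebraic theory is constructed in \cite{FJR2}. To our knowledge, both problems have remained open for the perturbed equation.

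\subsection{Main results of this paper}

We solve the two problems together. The R-symmetry may be gauged, as in \cite{TX}, or be a background field, as in \cite{Witten, TX4}. The precise statement is Theorem \ref{main}.

\begin{thm}\label{t11}
Let $G$ be a compact Lie group and let $(X,G,W)$ satisfy Hypothesis \ref{hX}. At each marking let $W$ be unperturbed or tamely perturbed (Hypothesis \ref{hP} and Definition \ref{adm}). Let $\Sigma_i$ be smooth marked curves converging to a smooth or nodal curve. Then any sequence of solutions over $\Sigma_i$ with bounded energy takes values in a fixed compact subset of $X$, and a subsequence converges modulo gauge transformations to a stable solution.
\end{thm}

This contains \cite[Theorem 6.5]{TX} (see Subsection \ref{s81}). No regularity of $\Crit W$ or of $\mu^{-1}(0)$ is assumed, nor any bound on the higher derivatives of $W$. The individual solutions are not assumed to be bounded.

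A stable solution carries a broken gradient line of the perturbed potential at each marking. At each node it carries a chain of at most $2\,{\rm rank}\,G+5$ trajectories of equations
\begin{align}\label{flow}
\dot x(\tau)=-\nabla\mu_\xi(x)-e^{-\chi'(\xi)\tau}\,\nabla(\alpha W)(x),\qquad \xi\in\mf g,\ \alpha\in\mb C,
\end{align}
where $\chi$ is the character by which $W$ transforms. If the R-symmetry is a background field, or if both components at the node carry markings, then $\alpha=0$ and the chain lies in $\Crit W$.

To bound the energy by topological data, Tian and Xu rescale the perturbation by a nonlocal functional of the connection. We show in Theorem \ref{energy} that no rescaling is needed if the perturbation is extended from the marking by radial parallel transport. For linear targets this gives the following result.

\begin{cor}\label{c12}
Let $X$ be a unitary representation of $G$, with any moment map. Let $W$ be a polynomial which transforms by a character $\chi$ as in Subsection \ref{s21} and is quasi-homogeneous for positive weights commuting with $G$. Assume one of the following.
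\begin{enumerate}
\item The R-symmetry is gauged, and a circle in $G$ acts with positive weights.
\item The R-symmetry is a background field, and $(|\mu^{\mf k}|^2+|\nabla W|^2)/|x|^2\to\infty$ at infinity, where $\mu^{\mf k}$ is the moment map of $\ker\chi$.
\end{enumerate}
Fix the genus, the number of markings and their monodromies, and use generic linear radial perturbations. Then any sequence of finite energy solutions of bounded degree over smooth stable curves has a subsequence converging to a stable solution.
\end{cor}

Case (1) puts no further condition on $W$. Case (2) includes both phases of the model of a smooth projective complete intersection with degrees at least two.

Tameness cannot be omitted from Theorem \ref{t11} (Subsection \ref{s83}). As in \cite{TX}, we exclude sphere bubbles by an asphericity assumption and use area forms of finite area. We do not discuss gluing, so we do not decide which stable solutions occur as limits.

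\subsection{Difficulties in the proof}

The $C^0$-bound of \cite{TX} uses an energy quantization at infinity which depends on the form $W=pQ$. We avoid it. We keep a version of their differential inequality \cite[Proposition 8.2]{TX} for an exhaustion function $\mc F$, and combine it with the $L^2$-bound on $d\sqrt{\mc F(u)}$ given by the energy.

The main difficulty lies in the necks. There $W$ is not perturbed and has degenerate critical points, and the holonomy may approach its limit at several different rates. Moreover, when the R-symmetry is gauged, the coefficient of $W$ may run from $0$ to $\infty$ along a single neck. Lemma \ref{W} controls $\bar\partial_Au$ uniformly in this coefficient and in the holonomy, using only the finite dimensional \L ojasiewicz inequality. We then show that all the motion takes place at finitely many length scales.

\subsection{Organization of the paper}

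Section \ref{s2} contains the set-up and Section \ref{s3} the precise statements. The a priori bounds are proved in Section \ref{s4}. Sections \ref{s5} and \ref{s6} treat the ends and the necks, and Section \ref{s7} completes the proofs. Examples are discussed in Section \ref{s8}.

\section{The equation and its perturbations}\label{s2}

\subsection{The target space}\label{s21}

Let $(X,\omega,J)$ be a connected K\"ahler manifold. Let $G$ be a compact Lie group, possibly disconnected, acting on $X$ and preserving $\omega$ and $J$. We denote by $\mc X_\xi$ the vector field of $\xi\in\mf g$ and by $X_\gamma$ the fixed set of $\gamma\in G$. Fix an invariant inner product on $\mf g$ and an equivariant moment map $\mu:X\to\mf g$, so that $\mu_\xi=\langle\mu,\xi\rangle$ has gradient $J\mc X_\xi$. For a holomorphic function $g$, $\nabla g$ means the gradient of $\re g$.

Let $\chi:G\to S^1$ be a character, with $\chi(e^\xi)=e^{\ii\chi'(\xi)}$ and $\chi'\neq0$. The superpotential is a holomorphic function $W$ with $W(\gamma x)=\chi(\gamma)W(x)$ for all $\gamma\in G$. We consider two cases:
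\begin{align*}
&\text{\bf gauged R-symmetry:} && \mf k=\mf g, && U=|\mu|^2;\\
&\text{\bf background R-symmetry:} && \mf k=\ker\chi', && U=|\mu^{\mf k}|^2+|\nabla W|^2.
\end{align*}
The superscripts $\mf k$ and $\perp$ denote the projections to $\mf k$ and to its orthogonal complement.

\begin{hyp}\label{hX}\hfill
\begin{enumerate}
\item[({\bf X1})] Let $\gamma\in G$ and let $v:[0,1]\times\mb R\to X$ be smooth, with $v(s,t+2\pi)=\gamma v(s,t)$ and with $v(0,\cdot)$, $v(1,\cdot)$ constant. Then $\int_{[0,1]\times[0,2\pi]}v^*\omega=0$.
\item[({\bf X2})] There is a smooth invariant proper function $\mc F:X\to[1,\infty)$ with $|\nabla\mc F|^2+|\mc X_\xi|^2+|\mu|\leq C\mc F$ for $|\xi|\leq1$.
\item[({\bf X3})] We have $dW(\nabla\mc F)=W$, and the form $\mc L(v)=\nabla^2\mc F(v,v)+\nabla^2\mc F(Jv,Jv)$ satisfies $0\leq\mc L(v)\leq4|v|^2$.
\item[({\bf X4})] The function $U$ is proper.
\end{enumerate}
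\end{hyp}

The asphericity condition ({\bf X1}) holds if $\omega$ is exact. The identity in ({\bf X3}) is Euler's identity, and it shows that $W=0$ on $\Crit W$.

Recall the \L ojasiewicz inequality \cite{Loj}. For a holomorphic function $g$ and a compact set $K$, there are a finite set $\mc C\subset\mb C$ and constants $C>0$, $\theta\in(0,1)$ with
\begin{align}\label{loj}
\dist(g,\mc C)\leq C|\nabla g|^{1+\theta}\quad\text{on }K.
\end{align}
For $g=W$ we can take $\mc C=\{0\}$.

\subsection{The domain}

Let $\Sigma$ be a compact connected curve, smooth or nodal, with markings $z_j$. Let $\Sigma^*$ be the complement of the markings and nodes. Choose a conformal metric on $\Sigma^*$ which is isometric to $[0,\infty)\times S^1$ near each puncture, where $S^1=\mb R/2\pi\mb Z$. The compact part that remains is the {\bf thick part}. The half cylinders at the markings are the {\bf ends}.

The surface $\Sigma_i^*$ is obtained by replacing the two half cylinders at each node by a {\bf neck} $[0,T_i]\times S^1$, where $T_i\to\infty$ and the gluing angles converge, and by changing the metric on the thick part by an amount which tends to zero smoothly. Norms and integrals refer to these metrics. Let $\dd$ be the distance to the thick part. The area form on $\Sigma_i^*$ has a smooth density $\sigma_i>0$. We assume that $\sigma_i$ converges smoothly on compact subsets of $\Sigma^*$ to a positive function, and that $\sigma_i\leq Ce^{-\delta\dd}$.

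By Deligne--Mumford compactness, every sequence of smooth stable curves of a fixed type has a subsequence of this form, if the area forms are restricted from a Hermitian metric on the universal curve. We use such area forms in Corollary \ref{c12}.

Throughout, $C$, $c$ and $\delta$ are positive constants independent of $i$, which may change from line to line. We often omit the index $i$.

\subsection{The gauged Witten equation}

Fix a finite dimensional $G$-invariant complex space $\mc P$ of holomorphic functions $g$ on $X$, each satisfying a bound $|g|+|\nabla g|\leq C\mc F^N$. The fields are a $G$-bundle $P\to\Sigma_i^*$, a connection $A$, a section $u$ of $P\times_GX$, and two $(1,0)$-forms $\varphi\,dz$ and $\Psi\,dz$. The form $\varphi\,dz$ is nowhere zero and has values in the line bundle associated with $\chi^{-1}$. It plays the role of the $r$-spin structure. The perturbation $\Psi\,dz$ has values in $P\times_G\mc P$ and is supported in the ends. We put $f=\varphi W+\Psi$.

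In a holomorphic coordinate $z=s+\ii t$ and a trivialization, write $A=A_sds+A_tdt$, $v_s=\partial_su+\mc X_{A_s}$, $v_t=\partial_tu+\mc X_{A_t}$ and $\DD=\partial_s+\ii\partial_t$. The covariant versions of $\DD$ are
\begin{align*}
\DD_A\varphi=\DD\varphi-\big(\ii\chi'(A_s)-\chi'(A_t)\big)\varphi,\qquad \DD_A\Psi=\DD\Psi-d\Psi(\mc X_{A_s}+J\mc X_{A_t}),
\end{align*}
where $d\Psi$ is the differential along $X$. With $F=*F_A$, the equation is
\begin{align}\label{gw}
v_s+Jv_t+\nabla f(u)=0,\qquad \DD_A\varphi=0,\qquad F^{\mf k}+\sigma\mu^{\mf k}(u)=0.
\end{align}
(A factor $2$ in \eqref{e11} has been absorbed in $W$.) It implies
\begin{align}\label{id}
\DD\big(f(u)\big)=-|\nabla f(u)|^2+(\DD_A\Psi)(u),\qquad \Delta\log|\varphi|=K_\Sigma-\chi'(F),
\end{align}
where $K_\Sigma$ is the Gauss curvature. The energy is
\begin{align*}
E=\frac12\int\big(|v_s|^2+|v_t|^2+|\nabla f(u)|^2\big)\,ds\,dt+\int\sigma|\mu^{\mf k}(u)|^2.
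\end{align*}

In the background case the functions $\log|\varphi_i|$ are prescribed. We assume that they are uniformly bounded, converge smoothly on compact sets, tend to zero at the markings, and have Laplacian $O(e^{-\delta\dd})$. A smooth metric on the relative log-canonical bundle of the universal curve, normalized at the markings, gives such functions. In both cases we have
\begin{align}\label{curv}
|F^\perp|\leq Ce^{-\delta\dd},\qquad |F|\leq\sigma|\mu^{\mf k}(u)|+Ce^{-\delta\dd}.
\end{align}

A {\bf $\gamma$-frame} over $I\times S^1$ is a trivialization of the pull-back of $P$ to $I\times\mb R$ in which $A_s=0$ and sections satisfy $u(s,t+2\pi)=\gamma u(s,t)$. We write $\|\cdot\|$ for the $L^2$-norm over $\{s\}\times[0,2\pi]$. Fix a monodromy $\gamma_j\in\ker\chi$ for each marking.

\begin{defn}
A {\bf solution} over $\Sigma_i$ is a smooth solution $\bm u=(P,A,u,\varphi,\Psi)$ of \eqref{gw} with $E<\infty$, together with a $\gamma_j$-frame on each end in which $\|A_t\|\to0$ and $\varphi\to1$ uniformly as $s\to\infty$.
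\end{defn}

\subsection{Perturbation}

For each marking fix a compact set $\mc Q_j\subset\mc P$ of $\gamma_j$-invariant functions.

\begin{hyp}\label{hP}\hfill
\begin{enumerate}
\item[({\bf P1})] Either $\mc Q_j=\{0\}$, or $\mc Q_j$ is {\bf tame}: there are $c>0$ and a compact set outside which, for all $W'\in\mc Q_j$,
\begin{align*}
\mc F(x)^{1/2}\big(|\nabla(W+W')(x)|+\dist(x,\gamma_jx)\big)\geq c.
\end{align*}
\item[({\bf P2})] On each compact set, \eqref{loj} holds for $g=W+W'$ with $C$, $\theta$ and the cardinality of $\mc C$ independent of $W'\in\mc Q_j$.
\end{enumerate}
\end{hyp}

The main case is that $\mc Q_j$ consists of one function, and then ({\bf P2}) is automatic. We allow families in order to include the rescaled perturbations of \cite{TX}.

\begin{defn}\label{adm}
A sequence of solutions is {\bf admissible} if $\Psi_i=0$ on the ends with $\mc Q_j=\{0\}$, and on the other ends there are $W'_{i,j}\in\mc Q_j$ with
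\begin{align}\label{eadm}
|\Psi_i-W'_{i,j}|\leq Ce^{-\delta s},\qquad \|\DD_{A_i}\Psi_i\|_{L^2([s,s+1]\times S^1)}\leq C.
\end{align}
\end{defn}

The basic example is the {\bf radial perturbation}. Here $\mc Q_j=\{W_j'\}$ and $\Psi=\beta(s)W_j'$ in the given frame, where $\beta$ is a fixed smooth function which vanishes near $0$ and equals $1$ for $s\geq1$. Since $F=\partial_sA_t$, the bound \eqref{curv} gives
\begin{align}\label{rad}
\|A_t\|\leq Ce^{-\delta s}(1+E)^{1/2},\qquad \DD_A\Psi=\beta'W_j'-\beta\,dW_j'(J\mc X_{A_t}).
\end{align}
So every radially perturbed sequence with bounded energy is admissible.

\section{Stable solutions and the main theorems}\label{s3}

A {\bf trajectory at the marking $z_j$} is a nonconstant bounded solution $x:\mb R\to X_{\gamma_j}$ of $\dot x=-\nabla(W+W_j')(x)$, where $W_j'\in\mc Q_j$ is the limit of $\Psi$ at $z_j$. A {\bf trajectory at a node} with monodromy $\gamma$ is a nonconstant solution $x:I\to X_\gamma$ of \eqref{flow} of finite length. Here $I$ is an open interval, ${\rm Ad}_\gamma\xi=\xi$, and $\alpha=0$ unless $\chi(\gamma)=1$. A {\bf chain} is a finite, possibly empty, sequence of trajectories, each starting where the previous one ends.

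\begin{defn}
A {\bf stable solution} over $\Sigma$ consists of the following.
\begin{enumerate}
\item On each component of $\Sigma^*$, a finite energy solution of \eqref{gw}, with $(A,u)$ of class $W^{1,p}_{loc}$ for some $p>2$, of one of three types. In {\bf finite type}, $\varphi$ is nowhere zero. In {\bf type $0$}, $f=0$. In {\bf type $\infty$}, $f=0$ and $u$ has values in $\Crit W$.
\item At each marking, a $\gamma_j$-frame in which $u$ has a limit, and a chain starting at this limit.
\item At each node, an element $\gamma\in G$, a $\gamma$-frame and a $\gamma^{-1}$-frame on the two branches in which $u$ has limits, and a chain joining these limits.
\end{enumerate}
\end{defn}

\begin{defn}\label{conv}
Solutions $\bm u_i$ {\bf converge} to a stable solution if the following holds, for suitable $\gamma$-frames on the necks.
\begin{enumerate}
\item After identifying the bundles over an exhaustion of $\Sigma^*$, $(A_i,u_i)\to(A,u)$ in $W^{1,p}_{loc}$ for some $p>2$, and the frames converge locally uniformly. On components of type $\infty$, $|\varphi_i|\to\infty$. On the other components $(\varphi_i,\Psi_i)\to(\varphi,\Psi)$ in $L^p_{loc}$, and every $p<\infty$ is allowed.
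\item Consider an end or a neck, with chain $x_k:I_k\to X_\gamma$. There are increasing affine functions $s_{i,k}$, which are translations in the case of an end, such that $u_i(s_{i,k}(\tau),t)\to x_k(\tau)$ locally uniformly. For any $S$ and any compact intervals $I_k'\subset I_k$, the intervals $s_{i,k}(I_k')$ are eventually disjoint, in the order of the chain, and contained in $\{\dd>S\}$.
\item Given $\epsilon>0$, let $S$ and the $I_k'$ be large enough. Then for large $i$, on each component of the rest of $\{\dd>S\}$, the energy and the diameter of the image of $u_i$ are less than $\epsilon$.
\end{enumerate}
\end{defn}

\begin{thm}\label{main}
Assume Hypotheses \ref{hX} and \ref{hP}. Let $\bm u_i$ be an admissible sequence of solutions over $\Sigma_i$ with bounded energy. Then the $u_i$ take values in a fixed compact subset of $X$, and a subsequence converges to a stable solution. Moreover:
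\begin{enumerate}
\item Every component with a marking has finite type. In the background case every component has finite type.
\item The chain at a node has at most $2\,{\rm rank}\,G+5$ members, and no energy is lost in the neck.
\item If neither component at a node has type $0$, then its chain lies in $\Crit W$ and all its members have $\alpha=0$.
\end{enumerate}
\end{thm}

Since the frames converge, a limit of radially perturbed solutions is radially perturbed.

The {\bf degree} of a solution is the integral of the pull-back of the minimal coupling form,
\begin{align*}
\deg\bm u=\int\omega(v_s,v_t)\,ds\,dt-\int\langle\mu(u),F\rangle.
\end{align*}
This is the topological pairing $\langle[\omega-\mu],[A,u]\rangle$ of \cite[Theorem 4.4]{TX}.

\begin{thm}\label{energy}
Assume Hypotheses \ref{hX} and \ref{hP}, and that $U/\mc F\to\infty$ at infinity. Use radial perturbations with $|W_j'|^2\leq C\mc F$ and $|\nabla W_j'|\leq C$. Then all solutions over all the $\Sigma_i$ satisfy $E(\bm u)\leq2\deg\bm u+C$.
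\end{thm}

\section{The uniform bounds}\label{s4}

In Sections \ref{s4}--\ref{s6} we fix a sequence as in Theorem \ref{main}, and pass to subsequences without comment.

We first choose frames on the necks. The holonomy around the middle circle converges up to conjugacy. Every element close to $\gamma\in G$ is conjugate to $\gamma e^{2\pi\eta}$, where $\eta$ is small and lies in a fixed maximal abelian subalgebra $\mf t$ of $\ker({\rm Ad}_\gamma-1)$. Hence, for some $\gamma$, there are $\gamma$-frames on the neck in which
\begin{align*}
A_t=\eta_i+a,\qquad \eta_i\in\mf t,\qquad \eta_i\to0,\qquad a(T_i/2,\cdot)=0.
\end{align*}
On an end we put $\gamma=\gamma_j$, $\eta_i=0$ and $a=A_t$. In both cases $\partial_sa=F$.

\subsection{Local estimates}

In this subsection the first bound in \eqref{eadm} is used only to know that $\Psi_i$ is bounded. The following lemma is a variant of \cite[Proposition 8.2]{TX}.

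\begin{lemma}\label{sub}
Put $\Psi^\sharp=d\Psi(\nabla\mc F)-\Psi$. In a local holomorphic coordinate,
\begin{align*}
\Delta\mc F(u)\geq-C|F|\mc F(u)-|(\DD_A\Psi)(u)|-\re\DD\big(\Psi^\sharp(u)\big).
\end{align*}
\end{lemma}

\begin{proof}
We have $\Delta\mc F(u)=\partial_s\langle\nabla\mc F,v_s\rangle+\partial_t\langle\nabla\mc F,v_t\rangle$. Substitute $v_s=-Jv_t-\nabla f$ and $v_t=Jv_s+J\nabla f$, and use the identity $\nabla_{A,s}v_t-\nabla_{A,t}v_s=\mc X_{F_A(\partial_s,\partial_t)}$ (see \cite[Section 2.4]{CGMS}). This gives
\begin{align*}
\Delta\mc F(u)=\tfrac14\mc L(v_s-Jv_t)-\tfrac14\mc L(\nabla f)-\langle\nabla\mc F,J\mc X_{F_A(\partial_s,\partial_t)}\rangle-\re\DD\big(df(\nabla\mc F)(u)\big).
\end{align*}
By ({\bf X3}), $df(\nabla\mc F)=f+\Psi^\sharp$. By \eqref{id} the last term therefore contributes $|\nabla f|^2$, which is at least $\frac14\mc L(\nabla f)$. The curvature term is bounded by ({\bf X2}).
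\end{proof}

Put $R=\mc F(u)^{1/2}$. On ends and necks let $r(s)$ be the mean of $R$ over $\{s\}\times S^1$.

\begin{lemma}\label{local}
We have $\mc F(u)\leq C$ on $\{\dd\leq1\}$. On ends and necks, for some $N'$,
\begin{align}\label{poly}
\mc F(u(s,t))\leq Cr(s)^{N'},\qquad r\leq C(1+\dd)^{1/2},\qquad (|F|+|a|)\mc F(u)\leq Ce^{-\delta\dd}.
\end{align}
\end{lemma}

\begin{proof}
By ({\bf X2}), $|dR|\leq C|d_Au|$, so $\|dR\|_{L^2}\leq C$. Let $B$ be a disk of a fixed small radius and let $R_B\geq1$ be the mean of $R$ on $2B$. The Sobolev--Poincar\'e inequality gives $\|R\|_{L^q(2B)}\leq C_qR_B$ for all $q<\infty$. Also $F$ and $\DD_A\Psi$ are bounded in $L^2(2B)$. So Lemma \ref{sub} reads $\Delta\mc F(u)\geq h_0+{\rm div}\,h_1$, where $\|h_0\|_{L^{3/2}}+\|h_1\|_{L^3}$ is bounded by $C$ times a power of $R_B$. By \cite[Theorem 8.17]{GT},
\begin{align*}
\sup_B\mc F(u)\leq C\big(\|\mc F(u)\|_{L^2(2B)}+\|h_0\|_{L^{3/2}(2B)}+\|h_1\|_{L^3(2B)}\big)\leq CR_B^{N'}.
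\end{align*}

On each component of the thick part the energy bounds $\int U(u)$. By ({\bf X4}), $R\leq C$ on a subset of half the measure. The Poincar\'e inequality then bounds $R_B$ for disks meeting $\{\dd\leq1\}$, which proves the first claim.

On ends and necks, $|R_B-r(s)|\leq C$ if $B$ is centered on $\{s\}\times S^1$, and $\int|r'|^2ds\leq C$. This gives the first two bounds in \eqref{poly}. So $\mc F(u)$ grows at most polynomially in $\dd$, and the third bound follows from \eqref{curv}, ({\bf X2}) and $\partial_sa=F$.
\end{proof}

\begin{lemma}\label{phi}
We have $|d\log|\varphi||\leq C$ on $\Sigma_i^*$. On an end $|\varphi-1|\leq Ce^{-\delta s}$ and $|\varphi|\geq c$. On a neck
\begin{align}\label{ephi}
\varphi=\varphi_0\exp(\lambda s+\ii\kappa t+h),\qquad |h|\leq Ce^{-\delta\dd},
\end{align}
where $\varphi_0\in\mb C^*$ and $\lambda,\kappa\in\mb R$ depend on $i$, $e^{2\pi\ii\kappa}=\chi(\gamma)^{-1}$ and $\lambda=\kappa-\chi'(\eta_i)$.
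\end{lemma}

\begin{proof}
Put $y=\log|\varphi|$. By \eqref{id} and Lemma \ref{local}, $|\Delta y|\leq Ce^{-\delta\dd}$. At the markings $y\to0$, and hence $dy\to0$. We use Stampacchia's truncation method. Let $y_B$ be a median of $y$ on $2B$, and let $y_k$ be the truncation of $y-y_B$ at heights $\pm k$. Then
\begin{align*}
\int_{\Sigma_i^*}|dy_k|^2=-\int_{\Sigma_i^*}y_k\Delta y\leq Ck.
\end{align*}
So $\|y_k\|_{L^6(2B)}\leq Ck^{1/2}$, and $\{|y-y_B|\geq k\}\cap2B$ has measure at most $Ck^{-3}$. Thus $y-y_B$ is bounded in $L^2(2B)$, and the interior estimate gives $|dy|\leq C$ on $B$.

On an end or a neck, $\DD\log\varphi=-\chi'(\eta_i+a)$, so $d\log\varphi$ is bounded. Choose $\kappa$ so that $\log\varphi-\ii\kappa t$ is periodic in $t$. Then $e^{2\pi\ii\kappa}=\chi(\gamma)^{-1}$. The periodic function $h=\log\varphi-\lambda s-\ii\kappa t$ has bounded derivative and satisfies $\DD h=-\chi'(a)$. Its Fourier coefficients solve $h_n'-nh_n=-\chi'(a)_n$. Integrate from the left for $n<0$ and from the right for $n>0$. By Cauchy--Schwarz,
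\begin{align*}
\sum_{n\neq0}|h_n(s)|\leq Ce^{-\dd(s)}+C\int|s-s'|^{-1/2}e^{-|s-s'|/2}\|a(s')\|\,ds'\leq Ce^{-\delta\dd(s)}.
\end{align*}
Also $|h_0'|\leq Ce^{-\delta\dd}$. Absorbing a constant in $\varphi_0$ gives \eqref{ephi}. On an end, $\varphi\to1$ forces $\kappa=\lambda=0$ and $\varphi_0=1$.
\end{proof}

\subsection{The $C^0$-bound}

\begin{prop}\label{C0}
The $u_i$ take values in a fixed invariant compact set $K$.
\end{prop}

\begin{proof}
By Lemma \ref{local} it suffices to bound $r$. On a neck or an unperturbed end, Lemma \ref{sub} and \eqref{poly} give $(\|R\|^2)''\geq-Ce^{-\delta\dd}$. So $\|R\|^2$ differs from a convex function by a uniformly bounded function. On a neck it is therefore bounded by its boundary values plus a constant. On an end the derivative of $\|R\|$ is square integrable, so $\|R\|^2=o(s)$. The convex function is then nonincreasing, and again $\|R\|\leq C$.

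On a tame end put $\wt W=W+W'_{i,j}$ and $\varepsilon(s)=\|d_Au\|+\|\nabla f(u)\|+e^{-\delta s}$, with $\delta$ small. Then $\int\varepsilon^2ds\leq C$ and $|r'|\leq C\varepsilon$. Write $f=\varphi\wt W+(\Psi-\varphi W'_{i,j})$. From \eqref{eadm}, \eqref{poly} and Lemma \ref{phi} we get
\begin{align*}
\|\nabla\wt W(u)\|\leq C\varepsilon,\qquad \dist(u,\gamma_ju)\leq C\|\partial_tu\|\leq C\varepsilon.
\end{align*}
We claim that $r\varepsilon\geq c$ whenever $r\geq r_0$, for a large constant $r_0$. This is clear if $\varepsilon\geq1$. Otherwise $|R-r|\leq C$ on the circle. So ({\bf P1}) applies at each of its points, and the claim follows by integrating ({\bf P1}) over the circle. Hence $|(\log r)'|\leq C\varepsilon^2$ on $\{r\geq r_0\}$, and $r$ is bounded.
\end{proof}

\subsection{The $W^{1,p}$-bound}

\begin{prop}\label{W1p}
There is $p>2$ such that $\|d_Au\|_{L^p(B)}\leq C$ for all disks $B$ of a fixed small radius. If $|\varphi_i|\to\infty$ on $B$, then $\nabla f_i(u_i)\to0$ in $L^p(B)$.
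\end{prop}

\begin{proof}
By Lemma \ref{phi}, $|\varphi|$ is comparable to a constant $\rho$ on $4B$. Hence $|\nabla f|\leq C(1+\rho)$ there. If $\rho$ is large, then $4B$ misses the ends, and \eqref{loj} gives $|f(u)|\leq C\rho^{-\theta}|\nabla f|^{1+\theta}$. Multiply the first identity in \eqref{id} by a cut-off function and integrate by parts. Using the energy bound,
\begin{align*}
\int_{3B}|\nabla f|^2\leq C\int_{4B}|f(u)|\leq C\rho^{-\theta},\qquad\text{so}\qquad \int_{3B}|\nabla f|^p\leq C\rho^{p-2-\theta}.
\end{align*}
Fix $2<p<2+\theta$. This proves the second claim, and shows that $\nabla f$ is always bounded in $L^p(3B)$.

As $F$ is bounded, there is a trivialization over $3B$ in which $A$ is bounded. In it $du$ is bounded in $L^2$ and $\partial_su+J\partial_tu$ is bounded in $L^p$. Choose $\epsilon>0$ so that every subset of $K$ of diameter at most $\epsilon$ lies well inside one of finitely many holomorphic charts. Let $\varrho(z)$ be the largest radius, not exceeding a small constant, of a disk about $z$ whose image has diameter at most $\epsilon$. This is a positive Lipschitz function. If $\varrho\geq c$ on $B$, the linear elliptic estimate in the charts proves the first claim.

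Otherwise, Hofer's lemma \cite[Lemma 4.6.4]{MS} gives points $z_i$ with $\varrho_i(z_i)\to0$ such that $\varrho_i\geq\varrho_i(z_i)/2$ on disks about $z_i$ of radius $\gg\varrho_i(z_i)$. Rescale by $\varrho_i(z_i)$. Since $p>2$, the inhomogeneous term tends to zero in $L^p$. By the same elliptic estimate the rescaled maps converge locally uniformly to a holomorphic map $\mb C\to K$ of finite energy. The image of the unit disk has diameter $\epsilon$. Removing the singularity at infinity gives a nonconstant holomorphic sphere, contrary to ({\bf X1}).
\end{proof}

In particular, in our frames the $u_i$ are uniformly H\"older continuous on ends and necks.

\section{Asymptotic behavior}\label{s5}

\subsection{Reduction to a path}

We work on an end or a neck, for large $i$, and put $m(s)=\|\partial_tu\|$. For a function $h$ of $s$ and an interval $I$, let $[h]_I=\sum_{n\in\mb Z}\|h\|_{L^2(I\cap[n,n+1])}$. Then
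\begin{align}\label{CS}
\|h\|_{L^1(I)}\leq[h]_I\leq(|I|+2)^{1/2}\|h\|_{L^2(I)}.
\end{align}
We shall write the equation in several ways in the form
\begin{align}\label{split}
\partial_su+J\partial_tu=-\nabla g(u)+Z_s(u)+\ee,\qquad s\in I.
\end{align}
Here $g=0$ on a neck and $g=W+W'_{i,j}$ on an end. The $Z_s$ are $\gamma$-invariant vector fields, whose $C^1$-norms near $K$ tend to zero uniformly as $i\to\infty$.

\begin{lemma}\label{cyl}
If \eqref{split} holds, then for small $\delta>0$ and all $s_0\in I$,
\begin{align}\label{cyl1}
\int_Ie^{-\delta|s-s_0|}m^2\,ds\leq Ce^{-\delta\dist(s_0,\partial I)}+C\int_Ie^{-\delta|s-s_0|}\|\ee\|^2ds.
\end{align}
Consequently, for a subinterval $I'\subset I$,
\begin{align}\label{cyl2}
[m]_{I'}\leq Ce^{-\delta\dist(I',\partial I)}+C\big[\|\ee\|\big]_I.
\end{align}
\end{lemma}

\begin{proof}
Call $s$ short if $m(s)\leq\epsilon_0$, a small constant. The differential of $\gamma$ has no eigenvalue $1$ on the normal bundle of $X_\gamma$. Hence
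\begin{align}\label{fix}
\dist(x,X_\gamma)\leq C\dist(x,\gamma x)
\end{align}
for $x\in K$, when the right side is small. For short $s$ we can therefore write $u(s,t)=\exp_{x}\zeta(t)$, with $x\in X_\gamma$, $|\zeta|\leq Cm$ and $\zeta(t+2\pi)=\gamma\zeta(t)$. The cone $\exp_x(\tau\zeta(t))$, for $0\leq\tau\leq1$ and $0\leq t\leq2\pi$, has area at most $Cm^2$. Let $\mc A(s)$ be its symplectic area. By ({\bf X1}), for any two short values,
\begin{align*}
\mc A(s_2)-\mc A(s_1)=\int_{s_1}^{s_2}\!\int_0^{2\pi}\omega(\partial_su,\partial_tu)\,dt\,ds.
\end{align*}
We use this formula to define $\mc A(s)$ for all $s$. Since $m\leq\|v_t\|+C|\eta_i|+Ce^{-\delta\dd}$, the values which are not short form a set of bounded measure. Hence $|\mc A|\leq C$, and so $|\mc A|\leq Cm^2$ for all $s$.

For a $\gamma$-invariant $1$-form $\vartheta$ we have $|\int_0^{2\pi}\vartheta(\partial_tu)dt|\leq C\|\vartheta\|_{C^1}m^2$. For short $s$ this is Stokes' formula on the cone, whose two sides cancel. For the other $s$ it is obvious. We apply this to $\vartheta=\langle JZ_s,\cdot\rangle$. The form $\langle J\nabla g,\cdot\rangle=d\,{\rm Im}\,g$ has integral zero, because $g$ is $\gamma$-invariant. Therefore
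\begin{align*}
\mc A'=\int_0^{2\pi}\langle\partial_tu-J\nabla g+JZ_s+J\ee,\partial_tu\rangle\,dt\geq\tfrac12m^2-\|\ee\|^2.
\end{align*}
Multiply by $e^{-\delta|s-s_0|}$ and integrate by parts. Use $|\mc A|\leq C$ for the boundary terms, and absorb the interior term by $\delta|\mc A|\leq\frac14m^2$. This gives \eqref{cyl1}. Taking square roots and summing over unit intervals gives \eqref{cyl2}.
\end{proof}

Next we replace $u$ by its center of mass, as in \cite{MT}. Put $\bar m(s)=\|m\|_{L^2([s-1,s+1])}$.

\begin{lemma}\label{center}
Where $\bar m$ is sufficiently small there is a smooth path $x(s)\in X_\gamma$, depending only on $u$, with $\dist(u(s,t),x(s))\leq Cm(s)$. This distance tends to zero uniformly as $\bar m(s)\to0$. Whenever \eqref{split} holds,
\begin{align*}
|\dot x+\nabla g(x)-Z_s(x)|\leq C(m+\|\ee\|).
\end{align*}
\end{lemma}

\begin{proof}
The diameter $D(s)$ of $u(s,[0,2\pi])$ is uniformly H\"older continuous and at most $Cm(s)$. So it tends to zero uniformly with $\bar m(s)$. By \eqref{fix}, $u(s,\cdot)$ then lies in the domain of the nearest point projection $\pi$ to $X_\gamma$. Embed the part of $X_\gamma$ near $K$ in a Euclidean space, with tubular retraction $\Pi$. Let $x(s)$ be the image under $\Pi$ of the mean of the loop $\pi(u(s,\cdot))$. Then $\dist(u,x)\leq CD$.

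The field $Y=-\nabla g+Z_s$ is $\gamma$-invariant, hence tangent to $X_\gamma$. So the mean of $d\pi(\partial_su)=d\pi(Y(u)+\ee-J\partial_tu)$ equals $Y(x)+O(m+\|\ee\|)$. Applying $d\Pi$ gives the estimate.
\end{proof}

We enlarge $K$ so that it contains these paths.

\subsection{The ends}

\begin{prop}\label{ends}
On each end there is a chain for which (2) and (3) of Definition \ref{conv} hold. Each $u_i$ converges, as $s\to\infty$, to a critical point of $W+W'_{i,j}$ in $X_{\gamma_j}$.
\end{prop}

\begin{proof}
Use \eqref{split} with $g=g_i=W+W'_{i,j}$ and $Z_s=0$. Then $|\ee|\leq Ce^{-\delta s}$, and \eqref{cyl1} gives $\bar m\leq Ce^{-\delta s}$. So $x=x_i$ is defined for $s\geq S_0$, where $S_0$ is independent of $i$, and
\begin{align*}
\dot x=-\nabla g(x)+\ee_1,\qquad \int_s^\infty|\ee_1|^2\leq Ce^{-\delta s}.
\end{align*}
We apply the length estimate of \L ojasiewicz, with the usual correction for the error term (cf. \cite{HT}). Put
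\begin{align*}
H=\re g(x)+\int_s^\infty|\ee_1|^2+e^{-\delta s},\qquad \sg=|\nabla g(x)|+|\ee_1|+e^{-\delta s/2}.
\end{align*}
Then $-\dot H\geq c\,\sg^2$. Let $\mc C_i$ be the set of real parts of the finite set in ({\bf P2}). We have $\dist(H,\mc C_i)\leq C\sg^{1+\theta}$, and thus $|\dot x|\leq\sg\leq-C\dot H\dist(H,\mc C_i)^{-1/(1+\theta)}$ almost everywhere. Hence
\begin{align}\label{len}
\int_s^{s'}|\dot x|\leq C\big(H(s)-H(s')\big)^{\theta/(1+\theta)}.
\end{align}
Moreover the energy on $[s,s']\times S^1$ is at most $C(H(s)-H(s'))+Ce^{-\delta s}$. The last assertion of the proposition follows from \eqref{len} and $\int\sg^2<\infty$.

We may assume that $g_i\to g_\infty$, that $\mc C_i$ converges to a finite set $\mc C$, and that the limits $h_+=\lim_{S\to\infty}\lim_iH_i(S)$ and $h_-=\lim_iH_i(\infty)$ exist. In each component of $(h_-,h_+)\setminus\mc C$ choose a value, and let $s_i$ be the time at which $H_i$ takes it. Then $s_i\to\infty$, and $x_i(s_i+\cdot)$ converges to a complete gradient line of $-\re g_\infty$. By ({\bf P2}) and \eqref{len}, this line is nonconstant and has two limits, at which $\re g_\infty\in\mc C$. So the values of $\re g_\infty$ on it cover the whole component.

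Among sequences $s_i$ at bounded distance from each other, keep only one. The remaining lines cover $(h_-,h_+)$ up to a finite set. Since $H_i$ is monotone, its total drop on the complementary intervals in Definition \ref{conv}(3) is as small as we please. By \eqref{len} and the energy estimate, so are their diameters and energies. In particular, consecutive lines have matching limits.
\end{proof}

\section{Limits of the necks}\label{s6}

Fix a neck $[0,T]\times S^1$. In the notation of \eqref{ephi}, put $\rho(s)=|\varphi_0|e^{\lambda s}$, so that $c\rho\leq|\varphi|\leq C\rho$.

\begin{prop}\label{necks}
There is a chain with at most $2\,{\rm rank}\,G+5$ members for which (2) and (3) of Definition \ref{conv} hold. The energy on the part $\{\dd\geq S\}$ of the neck tends to zero as $i\to\infty$ and then $S\to\infty$. If $\rho(0)$ and $\rho(T)$ are bounded away from zero, then the chain lies in $\Crit W$ and all its members have $\alpha=0$.
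\end{prop}

The proof is given in Subsection \ref{s63}, after two lemmas.

\subsection{The superpotential term}

Put
\begin{align*}
b(s)=\|\nabla f(u)\|,\qquad w(s)=\re\int_0^{2\pi}f(u)\,dt,\qquad w_\pm=\max(\pm w,0).
\end{align*}
By \eqref{id}, \eqref{loj} and H\"older's inequality,
\begin{align}\label{w}
w'=-b^2,\qquad |w|\leq C\rho,\qquad |w|\leq C\rho^{-\theta}b^{1+\theta}.
\end{align}
Let $\Lambda(y)=\min(y,y^{-\theta})$. This function decays like a power both at $0$ and at $\infty$.

\begin{lemma}\label{W}
If $\tau>0$ and $s_0$, $s_0\pm\tau$ lie in $[0,T]$, then $\tau\,w_\pm(s_0\pm\tau)\leq C\Lambda(\tau\rho(s_0))$, for either choice of sign.
\end{lemma}

\begin{proof}
By symmetry we take the sign $+$. We may assume $w_0:=w(s_0+\tau)>0$. Put $\rho_0=\rho(s_0)$. On $[s_0,s_0+\tau]$ we have $w\geq w_0$, and so $\rho\geq cw_0$. In particular $\tau w_0\leq C\tau\rho_0$. As $\log\rho$ is affine, we also get $\rho\geq c(w_0\rho_0)^{1/2}$ on the first half of the interval.

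Let $q=(1-\theta)/(1+\theta)$. By \eqref{w}, $-w'\geq c\rho^{1-q}w^{1+q}$, that is, $(w^{-q})'\geq c\rho^{1-q}$. Integration gives
\begin{align*}
w_0^{-q}\geq c\,\tau\,(w_0\rho_0)^{(1-q)/2}.
\end{align*}
Since $(1-q)/(1+q)=\theta$, this is equivalent to $\tau w_0\leq C(\tau\rho_0)^{-\theta}$.
\end{proof}

Let $b_\pm$ equal $b$ on $\{\pm w>0\}$ and zero elsewhere. Then $b=b_++b_-$ almost everywhere, $\int_s^Tb_+^2\leq w_+(s)$ and $\int_0^sb_-^2\leq w_-(s)$. By \eqref{CS} and the lemma, for $1\leq\tau\leq T$,
\begin{align}\label{dyadic}
[b_+]_{[\tau,2\tau]\cap[0,T]}\leq C\Lambda(\tau\rho(0))^{1/2}.
\end{align}
The mirror image of this estimate holds for $b_-$, with $\rho(T)$ in place of $\rho(0)$. The sum of the right side over $\tau=2^n$ is bounded independently of $\rho(0)$.

Now write the equation as \eqref{split} with
\begin{align}\label{split1}
Z_s=-J\mc X_{\eta_i},\qquad \ee=-\nabla f(u)-J\mc X_a,\qquad \|\ee\|\leq b+Ce^{-\delta\dd}.
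\end{align}
From Lemmas \ref{cyl} and \ref{W} and from \eqref{dyadic} we obtain
\begin{align}\label{total}
[b]_{[0,T]}+[m]_{[0,T]}\leq C,\qquad \|b\|_{L^2([s-1,s+1])}+\bar m(s)\leq C\dd(s)^{-1/2}.
\end{align}
Hence the path $x$ of Lemma \ref{center} is defined on $\{\dd\geq S_0\}$, with $S_0$ independent of $i$, and $\dist(u,x)\to0$ uniformly as $\dd\to\infty$.

\subsection{The holonomy term}

\begin{lemma}\label{lyap}
Let $\xi\in\mf g$ and let $X^\xi$ be the zero set of $\mc X_\xi$. Near $K$ there is a Lipschitz function $\Phi$, smooth outside $X^\xi$, with $|\Phi|\leq C|\mc X_\xi|$ and, outside $X^\xi$,
\begin{align*}
d\Phi(-J\mc X_\xi)\geq c|\mc X_\xi|,\qquad |d\Phi(Y)|\leq C\|Y\|_{C^1}|\mc X_\xi|
\end{align*}
for every vector field $Y$ tangent to $X^\xi$.
\end{lemma}

\begin{proof}
Apply ({\bf X1}) to $v(s,t)=e^{t\xi}y(s)$, where $y$ is a path between two points of $X^\xi$. This shows that $\mu_\xi$ has a single value $\mu_*$ on $X^\xi$. (If $X^\xi$ is empty, put $\mu_*=0$.)

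Identify a neighborhood of $X^\xi\cap K$ with an open subset of the normal bundle of $X^\xi$, with fibre variable $\nu$. There $-J\mc X_\xi=M\nu+O(|\nu|^2)$, where $M=-\nabla^2\mu_\xi$ is symmetric and invertible on the normal bundle. In particular $|\mc X_\xi|$ is comparable to $|\nu|$. Split $\nu=\nu_++\nu_-$ according to the signs of the eigenvalues of $M$, and put
\begin{align*}
\Phi_0=\big(|\nu_+|^2-|\nu_-|^2\big)/|\nu|.
\end{align*}
This function is homogeneous of degree one in $\nu$. So its vertical derivative is bounded and its horizontal derivative is $O(|\nu|)$, which gives the bound for $d\Phi_0(Y)$. Its derivative with respect to $|\nu_+|^2$ is at least $1/(2|\nu|)$, and with respect to $|\nu_-|^2$ at most $-1/(2|\nu|)$. Hence $d\Phi_0(-J\mc X_\xi)\geq c|\nu|$ for small $\nu$.

The function $\mu_*-\mu_\xi$ also satisfies the two upper bounds, and its derivative along $-J\mc X_\xi$ is $|\mc X_\xi|^2$. We obtain $\Phi$ by cutting off $\Phi_0$ and adding a large multiple of $\mu_*-\mu_\xi$.
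\end{proof}

Take the limit direction of $\eta_i$, project to its orthogonal complement, and repeat. This gives
\begin{align*}
\eta_i=\sum_{k=1}^n\epsilon_k\xi_k,\qquad 1\gg\epsilon_1\gg\cdots\gg\epsilon_n>0,\qquad 0\leq n\leq{\rm rank}\,G.
\end{align*}
Here the $\xi_k\in\mf t$ are fixed, the $\epsilon_k$ depend on $i$, and $\gg$ means that the ratio tends to infinity. Put $\sg_k=\epsilon_k|\mc X_{\xi_k}(x)|$, and let $\Phi_k$ be the function of Lemma \ref{lyap} for $\xi_k$. By \eqref{split1} and Lemma \ref{center},
\begin{align}\label{ode}
\dot x=-\sum_k\epsilon_kJ\mc X_{\xi_k}(x)+\ee_1,\qquad |\ee_1|\leq C(m+b+e^{-\delta\dd}).
\end{align}
Since $\mf t$ is abelian, each $J\mc X_{\xi_l}$ is tangent to $X^{\xi_k}$. So the terms with $l>k$ contribute $o(\sg_k)$ to the derivative of $\Phi_k(x)$. For large $i$ and almost every $s$ we get
\begin{align}\label{key}
c\,\sg_k\leq\frac{d}{ds}\Phi_k(x)+C\Big(\sum_{l<k}\sg_l+|\ee_1|\Big).
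\end{align}
(On the set where $x\in X^{\xi_k}$, both $\sg_k$ and the derivative vanish almost everywhere.) By \eqref{total} and induction on $k$,
\begin{align}\label{gk}
\int_{\{\dd\geq S_0\}}\sg_k\,ds\leq C.
\end{align}
In particular the paths $x_i$ have uniformly bounded length.

Let $I'\subset I$ be sequences of intervals in $\{\dd\geq S_0\}$ with $\epsilon_k\dist(I',\partial I)\to\infty$. By \eqref{gk}, each component of $I\setminus I'$ contains a point at which $\mc X_{\xi_k}(x)$, and hence $\Phi_k(x)$, is $o(1)$. Integrating \eqref{key} between these two points gives
\begin{align}\label{fast}
\int_{I'}\sg_k\leq o(1)+C\int_I\Big(\sum_{l<k}\sg_l+|\ee_1|\Big).
\end{align}

\subsection{Proof of Proposition \ref{necks}}\label{s63}

Consider the sequences
\begin{align}\label{scales}
1,\quad T,\quad 1/\rho(0),\quad 1/\rho(T),\quad 1/\epsilon_1,\ \ldots,\ 1/\epsilon_n.
\end{align}
We may assume that all their ratios converge in $[0,\infty]$. Discard those which are $\ll1$ or $\gg T$, and keep one from each class of comparable sequences. We obtain scales
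\begin{align*}
1=L_0\ll L_1\ll\cdots\ll L_\nu=T,\qquad \nu\leq n+3.
\end{align*}
A {\bf window} is a parametrization $s=s_*+L\tau$, $\tau\in I_*$, of one of the following kinds. For $L=L_l$ with $0<l<\nu$, we take $s_*=0$, $I_*=(0,\infty)$, or $s_*=T$, $I_*=(-\infty,0)$. For $L=T$ we take $s_*=0$, $I_*=(0,1)$. There are $2\nu-1\leq2n+5$ windows. A {\bf gap} is a sequence of intervals $[s',s'']$ with $L_l\ll s'\leq s''\ll L_{l+1}$, or the mirror image of such a sequence.

{\bf Step 1.} We show that the length of $x$ on any gap tends to zero. By symmetry consider $I'=[s',s'']$. The enlargement $I=[s'/2,2s'']$ is again a gap. Each sequence in \eqref{scales} is either $\ll s'$ or $\gg s''$. Applied to $1/\rho(0)$, this shows that the sum of the bounds \eqref{dyadic} over dyadic intervals meeting $I'$ tends to zero. Also, by Lemma \ref{W},
\begin{align*}
[b_-]_{I'}^2\leq Cs''w_-(T/2)\leq Cs''/T\to0.
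\end{align*}
Thus $[b]\to0$ on every gap. By \eqref{cyl2}, $[m]\to0$ on every gap, and so $\int|\ee_1|\to0$.

If $1/\epsilon_k\gg s''$, then $\int_{I'}\sg_k\leq C\epsilon_ks''\to0$. If $1/\epsilon_k\ll s'$, then $\int_{I'}\sg_k\to0$ by \eqref{fast} and induction on $k$, carried out for all gaps at once. The claim now follows from \eqref{ode}. It holds along every subsequence, so a diagonal argument gives
\begin{align}\label{gap}
\lim_{S\to\infty}\limsup_{i\to\infty}\ {\rm length}\big(x_i|_{[SL_l,\,L_{l+1}/S]}\big)=0,
\end{align}
and the same for the mirror images.

{\bf Step 2.} We find the limit in a window. Say that a quantity is {\it negligible} if its integral $ds$ over every compact subinterval of the window tends to zero. Call $k$ {\it fast} if $L\epsilon_k\to\infty$. The fast indices form an initial segment. Let $\xi$ be the limit of $\sum L\epsilon_k\xi_k$ over the other indices.

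The functions $\tau\mapsto\log(L\rho(s_*+L\tau))$ are affine. Along a subsequence, either they tend to $\pm\infty$ at all but at most one $\tau$, or they converge.

In the first case, let $[\tau_1,\tau_2]\subset I_*$. Choose $s_0$ in the window, to the left of this interval, with $L\rho(s_0)\to0$ or $\infty$. Lemma \ref{W} gives $Lw_+(s_*+L\tau_1)\to0$. Similarly $Lw_-(s_*+L\tau_2)\to0$. By \eqref{CS}, $[b]\to0$ on every compact subinterval of the window, and by \eqref{cyl2} the same holds for $[m]$. So $\ee_1$ is negligible. By \eqref{fast} and induction, $\sg_k$ is negligible for fast $k$. Hence, by \eqref{ode}, $x_i(s_*+L\tau)$ converges locally uniformly to a solution of \eqref{flow} with $\alpha=0$.

In the second case, $L\lambda$ converges, and we may assume $L\varphi_0e^{\lambda s_*}\to\alpha\in\mb C^*$. Then $\kappa=\lambda+\chi'(\eta_i)\to0$. By Lemma \ref{phi}, $\chi(\gamma)=1$, and $\kappa=0$ for large $i$. So $L\chi'(\eta_i)=-L\lambda$ is bounded. This forces $\chi'(\xi_k)=0$ for all fast $k$, and $L\lambda\to-\chi'(\xi)$.

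Put $Y_s=-\nabla(\varphi_0e^{\lambda s}W)$. This field is $\gamma$-invariant, and is $O(1/L)$ in $C^1$ on compact subintervals of the window. For fast $k$ it is invariant under $\exp(\mb R\xi_k)$, hence tangent to $X^{\xi_k}$. We now use \eqref{split} with $Z_s=-J\mc X_{\eta_i}+Y_s$. By \eqref{ephi} the error is $O(e^{-\delta\dd})$. Lemmas \ref{cyl} and \ref{center} give
\begin{align*}
\dot x=-\sum_k\epsilon_kJ\mc X_{\xi_k}(x)+Y_s(x)+\ee_2,\qquad \ee_2\text{ negligible}.
\end{align*}
For fast $k$ we have $|d\Phi_k(Y_s)|\leq C|\mc X_{\xi_k}|/L=o(\sg_k)$. So \eqref{key} and \eqref{fast} hold for these $k$ with $\ee_2$ in place of $\ee_1$, and $\sg_k$ is again negligible. Hence $x_i(s_*+L\tau)$ converges locally uniformly to a solution of \eqref{flow}.

{\bf Step 3.} The limits in the windows have finite length. By \eqref{gap}, consecutive ones have matching endpoints. Deleting the constant ones, we obtain a chain which satisfies Definition \ref{conv}(2) and the condition on diameters in Definition \ref{conv}(3).

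The energy on the circle $\{s\}\times S^1$ is at most $C(m^2+b^2+\sum_k\sg_k^2+e^{-\delta\dd})$. By \eqref{total} and \eqref{gk}, the energy on $\{\dd\geq S\}$ is at most $C(S^{-1/2}+|\eta_i|)$. This proves the assertions on the energy.

Finally, if $\rho(0),\rho(T)\geq c$, then $\rho\geq c$ on the whole neck. So only the first case occurs in Step 2. Moreover $\|\nabla W(u)\|\leq Cb$, and \eqref{total} shows that the chain lies in $\Crit W$. \qed

\section{Proofs of the main theorems}\label{s7}

\subsection{Proof of Theorem \ref{main}}

The first assertion is Proposition \ref{C0}. By Lemma \ref{phi} we may assume that on each component of $\Sigma^*$ the function $\log|\varphi_i|$ is locally bounded, or tends locally uniformly to $-\infty$ or to $+\infty$. This determines the type of the component. The first alternative holds if there is a marking, and in the background case.

The curvature is uniformly bounded. By Uhlenbeck's theorem \cite{U}, over small disks there are trivializations in which $d^*A_i=0$ and $A_i$ is bounded in $W^{1,p}$. By Proposition \ref{W1p} we may assume that $A_i$ and $u_i$ converge uniformly there. Then $F_i$ converges uniformly, by \eqref{gw} and, in the background case, \eqref{id}.

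If $|\varphi_i|$ is bounded, then \eqref{gw} and \eqref{eadm} show that $\varphi_i$ and $\Psi_i$ are bounded in $L^\infty\cap W^{1,2}_{loc}$. So they converge in every $L^p_{loc}$, and so does $\nabla f_i(u_i)$. If $|\varphi_i|\to\infty$, then $\nabla f_i(u_i)\to0$ in $L^p$ by Proposition \ref{W1p}, and the limit satisfies $\nabla W(u)=0$. In either case the linear elliptic estimates for $\bar\partial$ and $d+d^*$ give strong convergence of $(A_i,u_i)$ in $W^{1,p}_{loc}$. The limit is a solution of the required type.

The transition functions then converge in $W^{2,p}_{loc}$, and the patching argument of \cite{U} identifies the bundles over an exhaustion. The connection forms are bounded both in these trivializations and in our frames. So the transition functions between the two are uniformly Lipschitz, and the frames converge. This gives Definition \ref{conv}(1).

Propositions \ref{ends} and \ref{necks} give the other two conditions and the remaining assertions of the theorem. The condition on diameters shows that $u$ has a limit at every puncture, and that the chains start and end at these limits as required. \qed

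\subsection{Proof of Theorem \ref{energy}}

In this proof the constants do not depend on $E$. From $|v_s+Jv_t|^2=|v_s|^2+|v_t|^2-2\omega(v_s,v_t)$ and \eqref{gw} we get
\begin{align}\label{E}
E=\deg\bm u+\int|\nabla f(u)|^2ds\,dt+\int\langle\mu(u),F^\perp\rangle.
\end{align}
Put $Q=\int e^{-\delta\dd}\mc F(u)$, with $\delta$ small. By \eqref{curv}, the last term of \eqref{E} is at most $CQ$.

Apply Proposition \ref{ends} to the constant sequence $\bm u$. It shows that $u$ converges at $z_j$ to a critical point $x_j\in X_{\gamma_j}$ of $W+W_j'$. At a tame end, $x_j$ lies in a fixed compact set. At an unperturbed end, $W(x_j)=0$. So \eqref{id}, Stokes' formula and \eqref{rad} give
\begin{align*}
\int|\nabla f(u)|^2=-2\pi\sum_j\re(W+W_j')(x_j)+\re\int(\DD_A\Psi)(u)\leq C+C(1+E)^{1/2}Q^{1/2}.
\end{align*}
It remains to show that $Q\leq\epsilon E+C_\epsilon$ for every $\epsilon>0$, since then \eqref{E} yields $E\leq\deg\bm u+E/2+C$.

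On ends and necks, $\|dR\|_{L^2}^2\leq CE$ implies $\|R(s)\|^2\leq C\int_{\{\dd\leq1\}}\mc F(u)+C(1+\dd)E$. Hence, for $S\geq1$,
\begin{align*}
Q\leq C\int_{\{\dd\leq S\}}\mc F(u)+CSe^{-\delta S}E.
\end{align*}
Choose $S$ so that the last term is at most $\epsilon E/2$. On $\{\dd\leq S\}$ the functions $\sigma_i$ are bounded below. Since $\nabla\Psi$ is bounded, the integral of $U(u)$ over this set is at most $C_S(1+E)$. Finally $\mc F\leq\epsilon'U+C_{\epsilon'}$ for every $\epsilon'>0$, which gives the required bound. \qed

\section{Examples}\label{s8}

\subsection{Lagrange multipliers}\label{s81}

We check that Theorem \ref{main} contains \cite[Theorem 6.5]{TX}. There the target is $X_0\times\mb C$, $W=pQ(x)$, $G=S^1\times S^1$, and the R-symmetry is gauged. Take for $\mc F$ the function $\mc F_b$ of \cite[Lemma 2.4]{TX} plus a constant. Its gradient is the Euler field of $W$, and its Hessian lies between $0$ and $1$. So ({\bf X2})--({\bf X4}) follow from \cite[Hypothesis 2.1]{TX}.

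This $\mc F$ is a convex proper Morse--Bott function. Its gradient flow retracts the target equivariantly to its minimum set, on which $G$ acts trivially. The retraction deforms a map as in ({\bf X1}) to an ordinary sphere of the same symplectic area. So ({\bf X1}) follows from the asphericity assumed in \cite{TX}.

At a broad marking, the perturbation of \cite{TX} has the form $\Psi=\beta\sum_l\psi_lg_l$. Each $g_l$ transforms by a character, and $\psi_l$ is a nowhere zero holomorphic section of the corresponding line bundle which tends to $1$ in the frame. The function $W+\sum_lg_l$ equals $t^r\wt W(t^{-1}x,p)$, where $\wt W$ is fixed and $t$ depends on the connection. Under an energy bound, $t\in[c,1]$ and $|\log|\psi_l||\leq C$ \cite[proof of Corollary 7.2]{TX}.

These rescalings are uniformly bi-Lipschitz, by the bound on the Hessian. Hence ({\bf P2}) holds, and ({\bf P1}) follows from condition (P5) of \cite[Hypothesis 2.8]{TX}. The second bound in \eqref{eadm} is clear. The proof of Lemma \ref{phi} on an end applies to $\psi_l$ for $s\geq1$ and gives the first. Thus Theorem \ref{main} applies. It shows in addition that the solitons in the limit are independent of the angular variable.

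\subsection{Linear targets}

The next statement is an equivariant version of Broughton's result \cite{Br} that generic linear perturbations of a polynomial are tame.

\begin{prop}\label{generic}
Let $W$ be a polynomial on a Hermitian vector space $X$, invariant under a unitary map $\gamma$. For $\ell$ in a dense open subset of the space of $\gamma$-invariant linear functions, $|\nabla(W+\ell)(x)|+|x-\gamma x|$ is bounded away from zero outside a compact set.
\end{prop}

\begin{proof}
The set of $\ell$ for which this fails is semialgebraic, so it suffices to show that it contains no nonempty open set $\Omega$. Suppose it does. Choose a semialgebraic map $x(\ell,r)$ such that $x(\ell,r)$ minimizes the given expression on the sphere $|x|=r$. For $\ell\in\Omega$ the minimum tends to zero as $r\to\infty$.

We use the Puiseux theorem with parameters \cite{Paw}. It says that if $y(\ell,\tau)$ is bounded and semialgebraic on $\Omega\times(0,1)$, then, after shrinking $\Omega$, $y(\ell,\tau^k)$ extends analytically across $\Omega\times\{0\}$ for some $k\geq1$. Thus $x/r$ is analytic in $(\ell,r^{-1/k})$. In particular $\partial_rx=O(1)$ and $\partial_\ell x=O(r)$.

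The function $S=\re(W+\ell)(x(\ell,r))$ is a Laurent series in $r^{-1/k}$ with a finite principal part and coefficients analytic in $\ell$. Since $\partial_rS=\langle\nabla(W+\ell),\partial_rx\rangle\to0$, we have $S=o(r)$ for every $\ell\in\Omega$. So the coefficients of the powers $r^j$ with $j\geq1$ vanish identically, and $\partial_\ell S=o(r)$. On the other hand, the derivative of $S$ in a direction $\dot\ell$ is $\re\dot\ell(x)+o(r)$. Hence the projection of $x$ to $X_\gamma$ is $o(r)$. The orthogonal component tends to zero. This contradicts $|x|=r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c12}]
Let $\mathsf q$ be the positive Hermitian operator of weights, so that $dW(\mathsf qx)=W(x)$. The polynomial $W$ does not involve variables of weight greater than $1$, so we may assume $\mathsf q\leq1$. Then $\mc F=1+\frac12\langle\mathsf qx,x\rangle$ satisfies ({\bf X2}) and ({\bf X3}), and ({\bf X1}) holds as $\omega$ is exact. In case (1), $|\mu|\geq c|x|^2-C$. So $U/\mc F\to\infty$ in both cases. Let $\mc P$ be the space of linear functions, and choose each $W_j'$ by Proposition \ref{generic}. Theorem \ref{energy} bounds the energy, and Theorem \ref{main} gives the convergent subsequence.
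\end{proof}

By scaling, the condition in case (2) holds if $W$ is homogeneous of degree at least three and the quadratic part of $\mu^{\mf k}$ has no zero on $\Crit W\setminus\{0\}$.

It also holds for $W=\sum_jp_jQ_j(x)$, where the $Q_j$ have degrees $d_j\geq2$ and define a smooth complete intersection. Here $\mu^{\mf k}$ is a multiple of $|x|^2-\sum_jd_j|p_j|^2$ plus a constant. Suppose that $U\leq C(|x|^2+|p|^2)$ along a sequence going to infinity. Then $|x|$ and $|p|$ are comparable, and $Q_j(x/|x|)\to0$. So the $dQ_j(x/|x|)$ are uniformly independent. Thus $|\nabla W|\geq c|x|^2$, a contradiction.

\subsection{Tameness cannot be omitted}\label{s83}

Let $S^1$ act on $\mb C^2$ by scalars as a background R-symmetry, and let $W=(x^2+y^2)/2$. Take $\Sigma^*=\mb R\times S^1$, $A=0$, $\varphi=1$, and radial perturbations. On the positive end take $W+W'=x-x^2y$, which has no critical point. Where $\beta=1$, real solutions independent of $t$ satisfy $\dot x=2xy-1$ and $\dot y=x^2$.

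Trajectories leave the region $\{0\leq2xy\leq1,\ y\geq1\}$ transversally, through either $x=0$ or $2xy=1$. By connectedness, some trajectory starting on $y=1$ never leaves it. This trajectory exists for all positive time. It has finite energy because $x-x^2y\geq0$ along it, and it is unbounded because there is no critical point.

For a sufficiently steep cut-off $\beta$, this trajectory extends backwards to the thick part. From there on the equation is linear. With a linear perturbation on the negative end it reads $\dot u=-u-\beta_-(s)\zeta$, where $\beta_-\geq0$ is the cut-off and $\zeta\in\mb R^2$. This has the solution $u=-\zeta\int_{-\infty}^se^{s'-s}\beta_-(s')ds'$, which is constant for $s\ll0$. Choose $\zeta$ so that the two pieces match. We obtain an unbounded solution of finite energy, although all hypotheses hold except ({\bf P1}) at one marking.

\begin{thebibliography}{CGMS}

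\bibitem[Br]{Br} S. A. Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. \textbf{92} (1988), 217--241.

\bibitem[CGMS]{CGMS} K. Cieliebak, A. R. Gaio, I. Mundet i Riera and D. Salamon, \emph{The symplectic vortex equations and invariants of Hamiltonian group actions}, J. Symplectic Geom. \textbf{1} (2002), 543--645.

\bibitem[FJR1]{FJR1} H. Fan, T. Jarvis and Y. Ruan, \emph{The Witten equation and its virtual fundamental cycle}, arXiv:0712.4025.

\bibitem[FJR2]{FJR2} H. Fan, T. Jarvis and Y. Ruan, \emph{A mathematical theory of the gauged linear sigma model}, Geom. Topol. \textbf{22} (2018), 235--303.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HT]{HT} S.-Z. Huang and P. Tak\'a\v{c}, \emph{Convergence in gradient-like systems which are asymptotically autonomous and analytic}, Nonlinear Anal. \textbf{46} (2001), 675--698.

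\bibitem[Lo]{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES notes, 1965.

\bibitem[MS]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, Amer. Math. Soc., 2004.

\bibitem[MT]{MT} I. Mundet i Riera and G. Tian, \emph{A compactification of the moduli space of twisted holomorphic maps}, Adv. Math. \textbf{222} (2009), 1117--1196.

\bibitem[Pa]{Paw} W. Paw\l ucki, \emph{Le th\'eor\`eme de Puiseux pour une application sous-analytique}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 555--560.

\bibitem[So]{Song} C. Song, \emph{Convergence of Yang--Mills--Higgs fields}, arXiv:1403.0780.

\bibitem[TX1]{TX} G. Tian and G. Xu, \emph{Analysis of gauged Witten equation}, arXiv:1405.6352. (Numbering refers to the arXiv version.)

\bibitem[TX2]{TX2} G. Tian and G. Xu, \emph{Virtual cycles of gauged Witten equation}, arXiv:1602.07638.

\bibitem[TX3]{TX3} G. Tian and G. Xu, \emph{The symplectic approach of gauged linear $\sigma$-model}, arXiv:1702.01428.

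\bibitem[TX4]{TX4} G. Tian and G. Xu, \emph{Gauged linear sigma model in geometric phases, I and II}, arXiv:1809.00424 and arXiv:2407.14545.

\bibitem[Uh]{U} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\bibitem[Wa]{Wang} D. Wang, \emph{Monopoles and Landau--Ginzburg models I}, arXiv:2004.06227.

\bibitem[Wi]{Witten} E. Witten, \emph{Phases of $N=2$ theories in two dimensions}, Nuclear Phys. B \textbf{403} (1993), 159--222.

\end{thebibliography}

\end{document}
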